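\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\EA}{EA}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{One Duplicate Bidder Recovers More Than Half of the Optimal Revenue, and $n$ Duplicates Recover Three Quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Suppose an item is sold to $n$ bidders whose values are independent and regular, but not identically distributed. Fu, Liaw and Randhawa proved that the Vickrey auction with one well-chosen duplicate bidder earns a $0.108$ fraction of the optimal revenue of the original market. Feng and Jin raised this guarantee to $0.3817$ and showed that it cannot exceed $0.6365$.

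We prove that a single duplicate guarantees a $0.535$ fraction, and that it cannot guarantee $0.628$. One duplicate thus achieves more than the fraction $1/2$ that Hartline and Roughgarden established with $n$ duplicates. Against the ex ante relaxation, we improve the guarantee from $1/e$ to $0.4$.

We also determine the exact guarantee when every bidder is duplicated. For all $n$, the Vickrey auction then earns at least $3/4$ of the optimal revenue. This matches Hartline and Roughgarden's example from 2009 and proves a conjecture of Fu, Liaw and Randhawa.

\section{Introduction}

When values are i.i.d.\ and regular, one more bidder is worth at least as much as the best auction design. This is the theorem of Bulow and Klemperer \cite{BK96}: the Vickrey auction with $n+1$ bidders earns at least as much as Myerson's optimal auction \cite{M81} with $n$ bidders.

Without symmetry the comparison holds only approximately. Hartline and Roughgarden \cite{HR09} gave each bidder a \emph{duplicate}, that is, an independent bidder with the same distribution. They showed that the Vickrey auction then earns half of the optimal revenue, and gave an instance where it earns only $3/4$. Fu, Liaw and Randhawa \cite{FLR19} discovered that a \emph{single} duplicate already secures a constant fraction, namely $0.108$, and suggested that the true approximation factor is nearer to $2$ than to $10$. They also proved that $3/4$ is the right answer to Hartline and Roughgarden's problem when $n=2$, and conjectured the same for all $n$.

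The best earlier bound for a single duplicate that we know of is due to Feng and Jin \cite{FJ24}. They proved that one duplicate is worth at least as much as the best anonymous reserve price. By the known guarantees for anonymous pricing, this gives $0.3817$ of the optimal revenue \cite{JLQTX19} and $1/e$ of the ex ante optimal revenue \cite{AHNPY15}. This route cannot reach $1/2$, because an anonymous reserve guarantees no more than $0.4630$ of the optimal revenue (see \cite{FJ24}).

\subsection{Main Results}

The table lists bounds on the worst-case fraction of the benchmark that the Vickrey auction earns.
\begin{center}
\begin{tabular}{llll}
\hline
Duplicates & Benchmark & Earlier & This paper\\
\hline
one & optimal & $[0.3817,\,0.6365]$ \cite{FJ24} & $[0.535,\,0.628]$\\
one & ex ante optimal & at least $1/e$ \cite{FJ24,AHNPY15} & at least $0.4$\\
$n$ & optimal & $[1/2,\,3/4]$ \cite{HR09} & exactly $3/4$\\
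\hline
\end{tabular}
\end{center}

\paragraph{A single duplicate.}
We choose the duplicate at random. Let $\varphi_i$ be bidder $i$'s virtual value, and let $t$ solve $\sum_i\E(\varphi_i-t)^+=t$. Bidder $i$ is duplicated with probability $\E(\varphi_i-t)^+/t$. We then bound the probability that two bids reach the price $p$, for every $p$. A potential function handles the prices above $t$. For prices below $t$, the main loss occurs when exactly one bidder has a high virtual value, and the duplicate keeps this loss small. The resulting constants (Theorem~\ref{thm:single}) do not match our upper bound.

\paragraph{The tight bound for $n$ duplicates.}
The ex ante relaxation, which settles $n=2$, is too loose to give $3/4$ for $n\ge3$ \cite{FLR19}. We work with the optimal revenue itself and strengthen the statement by giving both auctions a guaranteed minimum revenue. We show that the stronger statement persists while the revenue curves are built up in decreasing order of virtual value (Theorem~\ref{thm:all}).

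\paragraph{Related literature.}
Revenue curves are due to Bulow and Roberts \cite{BR89}. Replacing part of such a curve by a chord is a standard device \cite{DRY15,AHNPY15,FLR19}. Our threshold $t$ comes from the prophet inequality \cite{SC84}, which Chawla et al.\ \cite{CHMS10} applied to virtual values. Sivan and Syrgkanis \cite{SS13} and Feng and Jin \cite{FJ24} study duplicates beyond regularity. Recent Bulow--Klemperer theorems treat multi-unit markets with i.i.d.\ buyers \cite{BFL26} and bundling \cite{H26}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and relates values to virtual values. Section~\ref{sec:single} treats one duplicate and Section~\ref{sec:all} treats $n$ duplicates; they can be read independently. Open questions are in Section~\ref{sec:conclusion}, and three routine facts are in Appendix~\ref{sec:tech}.

\section{Preliminaries}\label{sec:prelim}

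\paragraph{Revenue curves and benchmarks.}
Values are nonnegative and independent. Bidder $i$ draws a uniform quantile $q_i\in[0,1]$ and has value $v_i=R_i(q_i)/q_i$, where $R_i(q)=qF_i^{-1}(1-q)$ is her \emph{revenue curve}. Her distribution $F_i$ is \emph{regular} if $R_i$ is concave, which we always assume. Her \emph{virtual value} is $\varphi_i=R_i'(q_i)$.

We write $\OPT$ for the supremum of the revenues of truthful, individually rational mechanisms with the $n$ original bidders. The \emph{ex ante optimal revenue} is $\EA=\sup\{\sum_iR_i(q_i):\sum_iq_i\le1\}$, and it is at least $\OPT$.

A curve is \emph{polygonal} if it is concave, consists of finitely many line segments, and vanishes at $0$ and $1$. By Claim~\ref{cl:polygon}, it suffices to prove our guarantees for polygonal curves, so we assume this form in all proofs. Values are then bounded, and Myerson's theorem \cite{M81,BR89} says that
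\[
\OPT=\E[\varphi^*],\qquad\text{where }\varphi^*=\max(0,\varphi_1,\dots,\varphi_n).
\]

\paragraph{The Vickrey auction.}
Let $N(p)$ be the number of bids, including those of duplicates, that are at least $p$. The Vickrey auction earns the second highest bid, so its revenue is
\[
\int_0^\infty\Pr[N(p)\ge2]\dd p.
\]
Lowering a revenue curve lowers the corresponding value, and so cannot increase the integrand.

\paragraph{Cutting a curve.}
To \emph{cut} $R_i$ at $c\in[0,1)$ is to keep it on $[0,c]$ and replace the rest by the chord from $(c,R_i(c))$ to $(1,0)$. The result is polygonal and lies below $R_i$. For $p>0$ define
\[
u_i(p)=\Pr[\varphi_i>p],\qquad
S_i(p)=\E(\varphi_i-p)^+=\int_p^\infty u_i(z)\dd z,\qquad
s_i(p)=\frac{S_i(p)}p .
\]

\begin{lemma}\label{lem:cut}
Let $p>0$.
\begin{enumerate}
\item If $R_i(c)\ge pc$ and $a=R_i(c)/(1-c)$, then $\Pr[v_i<p]\le p/(p+a)$. Equality holds if $R_i$ has been cut at $c$.
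\item $\Pr[v_i<p]\le(1-u_i(p))/(1+s_i(p))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The chord $a(1-q)$ meets the line $pq$ at $q=a/(p+a)\ge c$, which proves the first part. For the second part take $c=u_i(p)$, so that $R_i(c)=pc+S_i(p)$.
\end{proof}

\section{The Vickrey Auction with One Duplicate}\label{sec:single}

\begin{theorem}\label{thm:single}
For any $n$ independent regular bidders, there is a bidder whose duplication gives the Vickrey auction a revenue of at least $\max\{0.535\OPT,\ 0.4\EA\}$.
\end{theorem}

Assume $\OPT>0$. There is a unique $t>0$ with $\sum_iS_i(t)=t$, and we scale values so that $t=1$. The numbers $\pi_i=S_i(1)$ then sum to $1$, and
\begin{equation}\label{eq:opt2}
\OPT\le1+\sum_iS_i(1)=2.
\end{equation}
Throughout this section we duplicate a bidder $d$ drawn from the distribution $\pi$. Some fixed choice of $d$ does at least as well.

Let $K(p)$ be the number of \emph{original} bidders with $\varphi_i>p$. Then
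\begin{equation}\label{eq:K}
\OPT=\int_0^\infty\Pr[K(p)\ge1]\dd p,\qquad \int_1^\infty\E[K(p)]\dd p=1.
\end{equation}
We omit the argument $p$ when it is clear.

\subsection{High prices}

Let $\sigma(p)=\sum_{i=1}^ns_i(p)$. For $p\ge1$ we have $\sigma(p)\le1$.

\begin{lemma}\label{lem:high}
$\displaystyle\int_1^\infty\Pr[N\ge2]\dd p\ \ge\ 0.2474-\int_1^\infty\frac{2\sigma}{(1+\sigma)^2}\,\E(K-1)^+\dd p.$
\end{lemma}

\begin{proof}
Fix $d$, call her duplicate $d'$, and fix $p\ge1$. Give each of the $n+1$ bidders two independent coins. Bidder $i$'s first coin shows heads with probability $u_i$, and her second with probability $r_i=s_i/(1+s_i)$. By Lemma~\ref{lem:cut}, we only decrease $\Pr[N\ge2]$ by pretending that she bids at least $p$ exactly when one or both of her coins show heads.

Let $L$ count the heads among all first coins, and let $L_{-j}$ be this count without bidder $j$. Both $L_{-d}$ and $L_{-d'}$ are distributed as $K$. Let $T$ be the set of bidders whose second coin shows heads, and put $V(p)=\Pr[|T|\ge2]$. Then
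\begin{equation}\label{eq:coins}
\Pr[N\ge2]\ge V+\sum_j\Pr[T=\{j\}]\Pr[L_{-j}\ge1]+\Pr[T=\emptyset]\Pr[L\ge2].
\end{equation}

\paragraph{The potential.}
We compare \eqref{eq:coins} with the derivative of $pV(p)$. For all but finitely many $p$ we have $-ps_i'=s_i+u_i$, and so
\[
-pr_i'=(1-r_i)\bigl(r_i+(1-r_i)u_i\bigr)\le r_i+(1-r_i)u_i .
\]
Since $\partial V/\partial r_i=\Pr[|T\setminus\{i\}|=1]$, it follows that
\[
-pV'\le2\Pr[|T|=2]+\sum_j\Pr[T=\{j\}]\,\E[L_{-j}].
\]
Combining this with \eqref{eq:coins} and $\Pr[|T|=2]\le V$ gives
\begin{equation}\label{eq:potential}
\Pr[N\ge2]+(pV)'\ge\Pr[T=\emptyset]\Pr[L\ge2]-\sum_j\Pr[T=\{j\}]\,\E(L_{-j}-1)^+.
\end{equation}
For $j\in\{d,d'\}$ the last expectation equals $\E(K-1)^+$. For any other $j$ it is at most
\[
\E(L-1)^+\le\E(K-1)^++\Pr[L\ge2].
\]
These other $j$ have total weight $\sum_{j\ne d,d'}s_j\Pr[T=\emptyset]\le\Pr[T=\emptyset]$. Hence the right side of \eqref{eq:potential} is at least $-\Pr[|T|=1]\,\E(K-1)^+$. Because $s_d\le\sigma\le1$,
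\[
\Pr[|T|=1]\le\frac{\sigma+s_d}{(1+\sigma)(1+s_d)}\le\frac{2\sigma}{(1+\sigma)^2}.
\]
The function $pV$ is continuous and vanishes for large $p$. Integrating \eqref{eq:potential} therefore proves the lemma for this fixed $d$, with $V(1)$ in place of $0.2474$.

\paragraph{Averaging over the duplicate.}
At $p=1$ we have $s_i=\pi_i$. Put $Z=\prod_{i=1}^n(1+\pi_i)$ and $\Delta=\sum_{i=1}^n\pi_i^2/(1+\pi_i)$. Then
\[
\E_d[1-V(1)]=\sum_d\pi_d\frac{2+\pi_d}{Z(1+\pi_d)}=\frac{2-\Delta}{Z}.
\]
The ratio of $z-\ln(1+z)$ to $z^2/(1+z)$ equals $\int_0^1\frac{y(1+z)}{1+yz}\dd y$. It increases with $z$, so on $[0,1]$ it is at most $\kappa=2-2\ln2$. Thus $\ln Z\ge1-\kappa\Delta$. Maximizing over $\Delta$, we get
\[
\frac{2-\Delta}Z\le(2-\Delta)e^{\kappa\Delta-1}\le\frac{e^{2\kappa-2}}\kappa=\frac{e^2}{16\kappa}<0.7526.\qedhere
\]
\end{proof}

\subsection{Low prices}

Let $P_0(p)=\Pr[K(p)=0]$. Let $P_i(p)$ be the probability that $i$ is the only original bidder whose virtual value exceeds $p$. With independent mean-one exponential variables $\xi_j$, define
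\[
X_i=\sum_{j\ne i}\pi_j\xi_j,\qquad \beta_i(p)=\E\bigl[X_ie^{-X_i/p}\bigr].
\]

\begin{lemma}\label{lem:point}
For $0<p\le1$ and $x=1/p$,
\[
\Pr[N\le1]\le\sum_{i=1}^nP_i\beta_i+P_0\max\left\{\frac{1+x}{1+x+x^2/2},\ \frac2{1+x}-\frac{P_0}{(1+x)^2}\right\}.
\]
\end{lemma}

\begin{proof}
Since $s_i(p)\ge x\pi_i$, we may use the two coins again, now with the second coin showing tails with probability $g_i=1/(1+x\pi_i)$. Put $Z=\prod_{i=1}^n(1+x\pi_i)$. The random duplicate has two tails with probability $\nu=\sum_j\pi_j(1-u_j)g_j$, independently of the original bidders.

Condition on the first coins of the original bidders. If none shows heads, then $N\le1$ has probability $(1+x\nu)/Z$. If only that of $i$ does, it has probability
\[
\nu\prod_{j\ne i}g_j\le\Bigl(\sum_{j\ne i}\pi_jg_j\Bigr)\prod_{j\ne i}g_j+\frac{\pi_i(1-u_i)}Z=\beta_i+\frac{\pi_i(1-u_i)}Z .
\]
The equality follows by differentiating $\E[e^{-xX_i}]=\prod_{j\ne i}g_j$ in $x$. As $P_i(1-u_i)=P_0u_i$, we obtain
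\begin{equation}\label{eq:low}
\Pr[N\le1]\le\sum_iP_i\beta_i+\frac{P_0}Z\Bigl[1+\sum_i\pi_i\bigl(xg_i+u_i(1-xg_i)\bigr)\Bigr].
\end{equation}
We have $g_i=1-x\pi_ig_i$ and $u_i\le1-P_0$. We also have $1-xg_i\le\pi_ig_i$, because $x\ge1$. With $\tau=\sum_i\pi_i^2\in[0,1]$, the bracket in \eqref{eq:low} is therefore at most
\[
1+x-(x^2-1+P_0)\sum_i\pi_i^2g_i\le1+x-\frac{(x^2-1+P_0)\tau}{1+x}.
\]
Moreover $Z\ge1+x+x^2(1-\tau)/2$. These two bounds are positive and affine in $\tau$, so their ratio is largest at $\tau=0$ or at $\tau=1$. The two endpoints give the two terms of the maximum.
\end{proof}

\begin{lemma}\label{lem:low}
$\displaystyle\int_0^1\Pr[N\le1]\dd p\le\frac16+\frac1{108}+\frac12\int_0^1P_0\dd p.$
\end{lemma}

\begin{proof}
By Claim~\ref{cl:max}, the last term in Lemma~\ref{lem:point} is at most
\[
P_0\Bigl(\frac12+\frac p3\Bigr)+\frac{x^2((2-x)^+)^2}{36}.
\]
The integral over $p$ of the second summand is $\int_1^2(2-x)^2/36\dd x=1/108$.

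It remains to integrate $pP_0/3+\sum_iP_i\beta_i$. Let $I$ be an original bidder with the highest virtual value, and let $m=\min(1,\varphi^*)$. We have $P_0(p)=\Pr[\varphi^*\le p]$ and $P_i(p)\le\Pr[I=i,\ \varphi^*>p]$. Hence
\[
\int_0^1\Bigl(\frac{pP_0}3+\sum_iP_i\beta_i\Bigr)\dd p\le\E\left[\int_m^1\frac p3\dd p+\int_0^m\beta_I(p)\dd p\right].
\]
The first inner integral is $(1-m^2)/6$. Rescaling Claim~\ref{cl:sixth} gives $\int_0^mXe^{-X/p}\dd p\le m^2/6$ for every $X\ge0$. So the second is at most $m^2/6$, and their sum is at most $1/6$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:single}}

The duplicate that yields the most revenue satisfies any bound that some duplicate satisfies. We may therefore treat the two benchmarks separately.

\begin{proof}[Proof of the bound $0.535\OPT$]
We have $2\sigma/(1+\sigma)^2\le1/2$, and \eqref{eq:K} gives
\[
\int_1^\infty\E(K-1)^+\dd p=1-\int_1^\infty\Pr[K\ge1]\dd p.
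\]
By Lemmas~\ref{lem:high} and~\ref{lem:low}, the revenue is at least
\[
\Bigl(0.2474-\frac12+\frac12\int_1^\infty\Pr[K\ge1]\dd p\Bigr)
+\Bigl(\frac12-\frac16-\frac1{108}+\frac12\int_0^1\Pr[K\ge1]\dd p\Bigr).
\]
This exceeds $\OPT/2+0.07$, which is at least $0.535\OPT$ by \eqref{eq:opt2}.
\end{proof}

\begin{proof}[Proof of the bound $0.4\EA$]
Take an optimal ex ante solution that uses only segments of positive slope, and cut each curve at its quantile in that solution. This preserves $\EA$ and does not raise any value. Define $t$ and $\pi$ for the new curves, and again scale so that $t=1$. Now $U(p)=\E[K(p)]$ is at most $1$ for all $p>0$, and $\EA=1+\int_0^1U\dd p$.

\paragraph{High prices.}
Put $S=S(p)=\int_p^\infty U(z)\dd z$. For $p\ge1$ we have $1-S\le p-1$. Hence $\sigma=S/p\le S/(2-S)$, and $2\sigma/(1+\sigma)^2\le S(2-S)/2$. Also $\E(K-1)^+\le U-1+e^{-U}\le U/e$ by convexity. Since $S'=-U$, the integral subtracted in Lemma~\ref{lem:high} is at most
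\[
\frac1e\int_0^1\frac{S(2-S)}2\dd S=\frac1{3e}<0.1227.
\]

\paragraph{Low prices.}
We have $\beta_i\le p/e$, and the maximum in Lemma~\ref{lem:point} is at most $2/(1+x)=2p/(1+p)$. Further, $P_0\le e^{-U}$ and
\[
2P_0+\Pr[K=1]=\E(2-K)^+\le(2+U)e^{-U}.
\]
The last inequality holds because replacing a Bernoulli summand by a Poisson variable of the same mean cannot decrease the expectation of a convex function. As $2p/(1+p)\ge2p/e$, these bounds give
\[
\Pr[N\le1]\le H_p(U):=e^{-U}\Bigl(\frac{2p}{1+p}+\frac{Up}e\Bigr),
\]
and $H_p$ is convex on $[0,1]$. Therefore $H_p(U)\le H_p(1)+0.4(1-U)+\delta(p)^+$, where
\[
\delta(p)=H_p(0)-H_p(1)-0.4=\Bigl(1-\frac1e\Bigr)\frac{2p}{1+p}-\frac p{e^2}-0.4.
\]
The function $\delta$ is concave, with $\delta(1)<0.097$ and $\delta'(1)>0.18$. Its tangent at $1$ shows that $\int_0^1\delta^+\dd p\le0.097^2/0.36<0.0262$. Finally,
\[
\int_0^1H_p(1)\dd p=\frac1e\Bigl(2-2\ln2+\frac1{2e}\Bigr)<0.2935.
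\]
Adding up, the revenue is at least
\[
0.2474-0.1227+1-0.2935-0.0262-0.4\int_0^1(1-U)\dd p\ \ge\ 0.4\Bigl(1+\int_0^1U\dd p\Bigr)=0.4\EA.\qedhere
\]
\end{proof}

The next example shows that $0.535$ cannot be replaced by $0.628$. It adds one bidder to the example of \cite{HR09} and rebalances the values.

\begin{example}\label{ex:single}
Two bidders have distribution $F(p)=p/(1+p)$, and a third has the fixed value $v=2.63$. Put $h=1+v$. Offering a very high price to the first two bidders and then $v$ to the third shows that $\OPT\ge2+v=4.63$. Duplicating the third bidder earns $v+1/h<2.906$. Duplicating either of the others earns, with $q=1/(1+p)$,
\[
\int_0^v\bigl(1-(1-q)^3\bigr)\dd p+\int_v^\infty(3q^2-2q^3)\dd p=3\ln h+\frac6h-\frac3{2h^2}-\frac52<2.907.
\]
Both revenues are below $0.628\OPT$.
\end{example}

\section{A Tight Analysis of the Vickrey Auction with $n$ Duplicates}\label{sec:all}

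\begin{theorem}\label{thm:all}
For any $n$ independent regular bidders, the Vickrey auction with one duplicate of every bidder earns at least $\frac34\OPT$.
\end{theorem}

The constant is best possible for every $n\ge2$. In the example of \cite{HR09}, one bidder has value $1$ and another has distribution $p/(1+p)$; any further bidders have value $0$. There $\OPT=2$, while the Vickrey auction with duplicates earns $3/2$.

In this section $N(p)$ counts bids among all $2n$ bidders, and $\varphi^*$ still refers to the original $n$. For $t\ge0$ define
\[
J(t)=t+\int_t^\infty\Pr[N(p)\ge2]\dd p,\qquad Y(t)=\E\max(t,\varphi^*),\qquad D(t)=J(t)-\tfrac34Y(t).
\]
The theorem asserts that $D(0)\ge0$. We first dispose of large $t$.

\begin{lemma}\label{lem:log}
If $t>0$ and $Y(t)\le7t/4$, then $D(t)\ge0$.
\end{lemma}
\begin{proof}
Scale so that $t=1$. Let $\Phi(p)$ be the probability that all original values are below $p$. Almost everywhere $Y'(p)=\prod_i(1-u_i(p))$, and $Y(p)\le p+\sum_iS_i(p)\le p\prod_i(1+s_i(p))$. Lemma~\ref{lem:cut} thus gives $\Phi(p)\le pY'(p)/Y(p)$. Since $Y(p)=p$ for large $p$,
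\[
\int_1^\infty\frac{1-\Phi(p)}p\dd p\ge\Bigl[\ln\frac p{Y(p)}\Bigr]_1^\infty=\ln Y(1).
\]
Considering the originals and the duplicates separately shows that $\Pr[N\ge2]\ge(1-\Phi)^2$. By the Cauchy--Schwarz inequality, $J(1)\ge1+\ln^2Y(1)$. The function $(1+\ln^2z)/z$ has derivative $-(1-\ln z)^2/z^2$, and at $z=7/4$ it exceeds $1.313/1.75>3/4$.
\end{proof}

\paragraph{Building the instance.}
List the segments of positive slope of all the curves, in nonincreasing order of slope. Start with cut points $c_1=\dots=c_n=0$. Each listed segment defines a \emph{phase}, in which the cut point of its owner moves continuously across that segment. The \emph{current instance} has each $R_j$ cut at $c_j$, for bidder $j$ and for her duplicate. From now on $N,J,Y,D$ refer to the current instance.

Consider a moment after the start of a phase. Let $i$ be the owner of the segment and $\theta$ its slope, and write
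\[
a_j=\frac{R_j(c_j)}{1-c_j},\qquad c=c_i,\qquad a=a_i,\qquad b=\sum_{j\ne i}a_j,\qquad w=\frac{R_i(c)}c .
\]
Every positive virtual value of the current instance is at least $\theta$. In particular $w\ge\theta$, and Lemma~\ref{lem:cut} gives
\begin{equation}\label{eq:cdf}
\Pr[v_j<p]=\frac p{p+a_j}\quad\text{for all $j$ and $0<p\le\theta$, and for $j=i$ and $0<p\le w$.}
\end{equation}

Write $\partial_c f=\liminf_{\varepsilon\downarrow0}(f(c)-f(c-\varepsilon))/\varepsilon$ for the lower left derivative. The next two lemmas say that either $J$ is growing fast enough, or $D$ is nonnegative anyway.

\begin{lemma}\label{lem:grow}
Suppose $\theta>1$. If $2b\ge1$ or $(1-c)(a+2b)\ge1$, then
\[
\partial_cJ(1)\ge\frac{\theta-1}{1-c}\,\Pr[N(1)\le1].
\]
\end{lemma}

\begin{lemma}\label{lem:direct}
Suppose $\theta>1$. If $2b<1$ and $(1-c)(a+2b)<1$, then $D(1)\ge0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:grow}}

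\begin{proof}
Put $y_p=p/(p+a)$, so that $y_1=1/(1+a)$ and $y_w=1-c$. Let $Q_k(p)$ be the probability that exactly $k$ of the $2n-2$ bidders other than $i$ and her duplicate bid at least $p$. Then $Q_0$ is nondecreasing, and by \eqref{eq:cdf}, $Q_1=2bQ_0/p$ for $p\le\theta$. For $p\le w$,
\[
\Pr[N\le1]=Q_0\,(2y_p-y_p^2)+Q_1\,y_p^2 .
\]
In particular $\Pr[N(1)\le1]=Q_0(1)\,y_1^2(1+2a+2b)$. Differentiating in $a$ gives
\[
\frac{\partial}{\partial a}\Pr[N\ge2]=\Bigl(Q_0+\frac{pQ_1}a\Bigr)\frac{\partial(y_p^2)}{\partial p}.
\]
Decreasing $c$ does not decrease $w$, so these formulas remain valid on $[1,w]$. At prices above $w$, decreasing $c$ cannot increase $\Pr[N\ge2]$. Also $\mathrm{d}a/\mathrm{d}c=(\theta+a)/(1-c)$. Integrating over $[1,w]$ therefore yields
\[
\partial_cJ(1)\ge\frac{\theta+a}{1-c}\cdot\frac{Q_0(1)}a\cdot M,\qquad\text{where } M=a(y_w^2-y_1^2)+2b(y_\theta^2-y_1^2).
\]
Since $(\theta-1)/(\theta+a)=(y_\theta-y_1)/(ay_1)$, it suffices to show that
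\begin{equation}\label{eq:M}
M\ge(y_\theta-y_1)\,y_1\,(1+2a+2b).
\end{equation}
Note that $y_1\le y_\theta\le y_w$.

\paragraph{Case 1: $2b\ge1$.}
We have $M\ge(a+2b)(y_\theta^2-y_1^2)\ge(y_\theta-y_1)y_1(2a+4b)$, which implies \eqref{eq:M}.

\paragraph{Case 2: $2b<1$ and $(1-c)(a+2b)\ge1$.}
Since $y_\theta-y_1\le1-y_1=ay_1$,
\[
M-(a+2b)(y_\theta-y_1)(y_w+y_1)=(y_w-y_\theta)\bigl[a(y_w+y_1)-2b(y_\theta-y_1)\bigr]\ge0.
\]
By assumption $(a+2b)y_w\ge1=(1+a)y_1$. Hence $(a+2b)(y_w+y_1)\ge y_1(1+2a+2b)$, and \eqref{eq:M} follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:direct}}

\begin{proof}
Put $R=R_i(c)$, $S=R-c$ and $B=\sum_{j\ne i}(R_j(c_j)-c_j)$. Then $0\le B\le b$ and $Y(1)\le1+S+B$. By Lemma~\ref{lem:log} we may assume $S+B>3/4$, and so $S+b>3/4$.

The hypothesis $(1-c)(a+2b)<1$ reads $S+2b+c(1-2b)<1$. Together the two inequalities give $b+c(1-2b)<1/4$. It follows that
\begin{equation}\label{eq:range}
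b<\tfrac14,\qquad c<\tfrac14,\qquad \tfrac12<S<1-2b,\qquad \tfrac12<a<\tfrac43,
\end{equation}
where the bounds on $a$ come from $S\le a<1/(1-c)$.

For $1\le p\le w$ let $x=1/p$ and $q=a/(p+a)$. With $Q_0$ as in the previous proof,
\begin{equation}\label{eq:two}
\Pr[N\ge2]\ge q^2+2q(1-q)(1-Q_0).
\end{equation}
The first term contributes
\begin{equation}\label{eq:own}
\int_1^wq^2\dd p=a\Bigl(\frac a{1+a}-c\Bigr)=\frac{(S+c)S}{1+S}\ge\frac{S^2}{1+S}+\frac c3 .
\end{equation}

For the second term, let $A(x)$ be the sum of $R_j(c_j)$ over those $j\ne i$ with $xR_j(c_j)\ge c_j$. The function $A$ is nondecreasing, is at most $b$, and satisfies $\int_0^1A\dd x=B$. By Lemma~\ref{lem:cut} and the concavity of $z\mapsto1-(1+z)^{-2}$ on $[0,b]$,
\[
1-Q_0\ge1-\frac1{(1+xA(x))^2}\ge xA(x)\frac{2+b}{(1+b)^2}.
\]
By \eqref{eq:range}, $2q(1-q)\ge2ax/(1+a)^2\ge4x/9$. Moreover
\[
\frac49\cdot\frac{2+b}{(1+b)^2}\ge\lambda:=\frac34-\frac b2,
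\]
because this is equivalent to $5-20b+9b^2+18b^3\ge0$. So the second term of \eqref{eq:two} contributes at least
\begin{equation}\label{eq:cross}
\lambda\int_{c/R}^1A(x)\dd x\ge\lambda B\Bigl(1-\frac cR\Bigr)\ge\frac34B-\frac{b^2}2-\frac{5c}{16}.
\end{equation}
The last step uses $B\le b$, $\lambda b\le5/32$ and $R>1/2$. Finally, \eqref{eq:range} gives
\[
\frac{S^2}{1+S}=\frac{3S-1}4+\frac{(1-S)^2}{4(1+S)}\ge\frac{3S-1}4+\frac{b^2}2 .
\]
Adding \eqref{eq:own} and \eqref{eq:cross}, we obtain $J(1)\ge\frac34(1+S+B)\ge\frac34Y(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}
We show that throughout a phase of slope $\theta$,
\[
\mu:=\min_{0\le t\le\theta}D(t)\ge0.
\]
At the start of the first phase all values are zero, so $D(t)=t/4$. When a new phase begins, $\theta$ does not increase, so the inequality carries over. Within a phase $\mu$ is continuous in $c$, and a continuous function with nonnegative lower left derivative on an interval is nondecreasing there. It is thus enough to prove that $\partial_c\mu\ge0$ whenever $\mu<0$.

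Suppose $\mu<0$, and let $t$ attain the minimum. Then $\partial_c\mu\ge\partial_cD(t)$. Put $G=\prod_j(1-c_j)>0$. For $t\in[0,\theta]$,
\[
\frac{\partial Y}{\partial t}=G,\qquad\frac{\partial Y}{\partial c}=(\theta-t)\frac G{1-c}.
\]
The second formula holds because moving $c$ raises bidder $i$'s virtual value to $\theta$ on the new quantiles. This changes $\max(t,\varphi^*)$ only if no other virtual value is positive.

If $t=\theta$, then $Y(t)$ does not depend on $c$ and $J(t)$ is nondecreasing in $c$. So $\partial_cD(t)\ge0$.

Now let $t<\theta$. On $(0,\theta)$ we have $D'(p)=\Pr[N(p)\le1]-\frac34G$. This is negative near $0$, by \eqref{eq:cdf} and $a>0$. Hence $t>0$ and
\[
\Pr[N(t)\le1]=\tfrac34G.
\]
Scale values so that $t=1$. Since $D(1)<0$, the hypothesis of Lemma~\ref{lem:direct} fails, and so that of Lemma~\ref{lem:grow} holds. Therefore
\[
\partial_cJ(1)\ge\frac{\theta-1}{1-c}\cdot\frac34G=\frac34\,\frac{\partial Y(1)}{\partial c},
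\]
which says $\partial_cD(1)\ge0$.

At the end of the last phase we thus have $D(0)\ge0$. The final instance has the same $\varphi^*$ as the original instance, and its curves are no higher. The theorem follows.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

With every bidder duplicated, the Vickrey auction guarantees exactly $3/4$ of the optimal revenue. With a single duplicate it guarantees strictly more than half, but we have not found the exact fraction. It lies between $0.535$ and $0.628$, and we do not expect either bound to be tight. It also remains open whether one duplicate always earns half of the ex ante optimal revenue.

Our proofs concern a single item. For $k$ items, one could draw $k$ duplicates with probabilities proportional to $\E(\varphi_i-t)^+$ for a suitable $t$. We do not know how far this would improve the constants of \cite{FLR19}, or whether $3/4$ extends to the matroid environments of \cite{HR09}.

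\begin{thebibliography}{99}
\bibitem{AHNPY15} S. Alaei, J. Hartline, R. Niazadeh, E. Pountourakis and Y. Yuan. Optimal auctions vs.\ anonymous pricing. In \emph{FOCS}, 2015.
\bibitem{BFL26} M. Babaioff, Y. Feng and Z. Luo. Strengthening Bulow-Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.
\bibitem{BK96} J. Bulow and P. Klemperer. Auctions versus negotiations. \emph{American Economic Review}, 86(1):180--194, 1996.
\bibitem{BR89} J. Bulow and J. Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97(5):1060--1090, 1989.
\bibitem{CHMS10} S. Chawla, J. Hartline, D. Malec and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}, 2010.
\bibitem{DRY15} P. Dhangwatnotai, T. Roughgarden and Q. Yan. Revenue maximization with a single sample. \emph{Games and Economic Behavior}, 91:318--333, 2015.
\bibitem{FJ24} Y. Feng and Y. Jin. Beyond regularity: simple versus optimal mechanisms, revisited. arXiv:2411.03583, 2024.
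\bibitem{FLR19} H. Fu, C. Liaw and S. Randhawa. The Vickrey auction with a single duplicate bidder approximates the optimal revenue. arXiv:1905.03773, 2019.
\bibitem{HR09} J. Hartline and T. Roughgarden. Simple versus optimal mechanisms. In \emph{EC}, 2009.
\bibitem{H26} Y. Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.
\bibitem{JLQTX19} Y. Jin, P. Lu, Q. Qi, Z. G. Tang and T. Xiao. Tight approximation ratio of anonymous pricing. In \emph{STOC}, 2019.
\bibitem{M81} R. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.
\bibitem{SC84} E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. \emph{Annals of Probability}, 12(4):1213--1216, 1984.
\bibitem{SS13} B. Sivan and V. Syrgkanis. Vickrey auctions for irregular distributions. In \emph{WINE}, 2013.
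\end{thebibliography}

\appendix
\section{Technical results}\label{sec:tech}

\begin{claim}\label{cl:polygon}
It suffices to prove Theorems~\ref{thm:single} and~\ref{thm:all} for polygonal curves.
\end{claim}
\begin{proof}
Let $R_i^m$ interpolate $(0,0)$, the points $(k/m,R_i(k/m))$ for $0<k<m$, and $(1,0)$. This curve is polygonal and lies below $R_i$, so passing to it does not increase any Vickrey revenue. It also converges to $R_i$ boundedly and pointwise on $(0,1)$. We check that neither benchmark drops in the limit.

By Myerson's theory, $\OPT$ is approached by deterministic truthful mechanisms. Such a mechanism serves $i$ when her quantile is below a threshold $\tau_i$ that depends on the other quantiles. It earns at most $\sum_i\E[R_i(\tau_i)]$, where $R_i(0)=0$. The thresholds $(1-\varepsilon)\tau_i$ still serve at most one bidder, and by concavity they lose at most an $\varepsilon$ fraction of this sum. For the curves $R_i^m$, their expected virtual surplus is $\sum_i\E[R_i^m((1-\varepsilon)\tau_i)]$, which is at most the optimal revenue for those curves. Now let $m\to\infty$ and then $\varepsilon\to0$. The same argument with constant $\tau_i$ applies to $\EA$.
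\end{proof}

\begin{claim}\label{cl:max}
For $x\ge1$ and $P\in[0,1]$,
\[
P\max\left\{\frac{1+x}{1+x+x^2/2},\ \frac2{1+x}-\frac P{(1+x)^2}\right\}\le P\Bigl(\frac12+\frac1{3x}\Bigr)+\frac{x^2((2-x)^+)^2}{36}.
\]
\end{claim}
\begin{proof}
The first entry of the maximum is at most $\frac12+\frac1{3x}$. Indeed, with $x=1+y$ this is equivalent to $1-y+5y^2+3y^3\ge0$, which holds for $y\ge0$.

For the second entry put $z=P/(1+x)$. Then
\[
2z-z^2-P\Bigl(\frac12+\frac1{3x}\Bigr)=2kz-z^2\le(k^+)^2,\qquad\text{where }k=\frac{(2-x)(3x-1)}{12x}.
\]
Since $3x-1\le2x^2$ for $x\ge1$, we have $k^+\le x(2-x)^+/6$.
\end{proof}

\begin{claim}\label{cl:sixth}
For every $y\ge0$, $\psi(y):=\int_0^1ye^{-y/p}\dd p\le1/6$.
\end{claim}
\begin{proof}
Let $E_1(y)=\int_y^\infty e^{-z}z^{-1}\dd z$. Then $\psi(y)=ye^{-y}-y^2E_1(y)$ and $\psi'(y)=e^{-y}-2yE_1(y)$. The function $ye^yE_1(y)=\int_0^\infty\frac{y}{y+z}e^{-z}\dd z$ increases from $0$ to $1$. So $\psi'$ changes sign exactly once, at a maximizer $y^*$, and $\psi(y^*)=y^*e^{-y^*}/2$.

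At $y=0.618$, the alternating series for $E_1$ gives
\[
E_1(y)\ge-\gamma-\ln y+y-\frac{y^2}4+\frac{y^3}{18}-\frac{y^4}{96}>0.438,
\]
where $\gamma$ is Euler's constant. Also $e^{-0.618}<0.5391$. Hence $\psi'(0.618)<0$ and $y^*<0.618$. As $ye^{-y}$ increases on $[0,1]$, we conclude that $\psi(y^*)<0.309\cdot0.5391<1/6$.
\end{proof}

\end{document}
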